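# The shift exponent of the dimer model on the triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the specific-heat maximum of the dimer model on an $\mathcal M\times\mathcal N$ triangular torus with $\mathcal M$ even and $\mathcal N$ odd, for arbitrary horizontal and vertical weights $z_h,z_v$. Izmailian and Kenna [Phys. Rev. E **84**, 021107 (2011)] reported the shift exponent $\lambda=1$ for these lattices. We prove that the behavior depends on the aspect ratio $\rho=z_h\mathcal M/(z_v\mathcal N)$, with a single threshold $\rho_0\approx1.077$. For $\rho<\rho_0$ the maximum over diagonal weights $t\ge0$ is shifted with $\lambda=1$. For $\rho>\rho_0$ the peak lies at unphysical negative $t$, and on all large lattices the physical maximum is exactly at $t=0$. At $\rho=\rho_0$ the leading shift cancels, and $\lambda=3$ whenever $z_h\ge z_v$. We also obtain the scaling function on helical tori, and show that a twist by one lattice site gives $\lambda=1$ for every aspect ratio.

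## I. Introduction

A finite system has no thermodynamic singularities. Its specific heat has a rounded peak, and the critical point is usually estimated by extrapolating the position of that peak. The extrapolation assumes that the distance to the critical point decays as $L^{-\lambda}$, where $L$ is the linear size. Exactly solvable models show when the usual choice $\lambda=1/\nu$ can be trusted.

For the Ising model on a torus, Ferdinand and Fisher [1] found $\lambda=1$, with an amplitude that changes sign at the aspect ratio $3.139\ldots$. The sign change persists on helical tori [2]. Brascamp–Kunz boundary conditions give $\lambda=2$ up to logarithms [3].

For dimers on the triangular lattice, the weight $t$ of the diagonal edges takes the place of the reduced temperature. Fendley, Moessner and Sondhi [4] computed the partition function on the torus and identified $t$ with a mass for two Majorana fermions. The signs in their Pfaffian formula were established in Ref. [5]. At $t=0$ the lattice is square, and its finite-size corrections are known for rectangular [6] and skew [7] tori. Izmailian, Oganesyan, Wu and Hu [8] expanded the first two $t$-derivatives of the free energy and studied the parity dependence of the scaling functions.

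The closest earlier work is that of Izmailian and Kenna [9]. They obtained $\lambda=\infty$ for even $\mathcal N$, a value later reported for the checkerboard lattice as well [10]. For odd $\mathcal N$ they obtained $\lambda=1$ from the estimates $C'(0)\sim L$ and $C''(0)\sim L^2$ for the specific heat $C(t)$. That argument is local in $t$. It also leaves open the sign of the coefficient of $L$, and whether this coefficient can vanish.

Our aim is to settle the odd case rigorously. Let $L=\sqrt{\mathcal{MN}}$, and let $t_{\rm pseudo}$ be any point at which $C$ attains its maximum over the physical range $t\ge0$. We say that the shift exponent is $\lambda$ if $L^\lambda t_{\rm pseudo}$ stays between two positive constants. We write $\lambda=\infty$ if $t_{\rm pseudo}=0$ on all large lattices. With $k=z_h/z_v$, we prove the following for the ordinary torus.

| Aspect ratio | Position of the maximum | $\lambda$ |
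|---|---|---|
| $\rho<\rho_0$ | $t_{\rm pseudo}\asymp L^{-1}$ | $1$ |
| $\rho=\rho_0$ exactly, $k>k_0$ | $t_{\rm pseudo}\asymp L^{-3}$ | $3$ |
| $\rho=\rho_0$ exactly, $k<k_0$ | $t_{\rm pseudo}=0$ | $\infty$ |
| $\rho>\rho_0$ | $t_{\rm pseudo}=0$ | $\infty$ |

Here $\rho_0\approx1.077$ and $k_0\approx0.66$ are explicit constants. Values marked $\approx$ come from the first few terms of the series below and are not used in the proofs.

In Sec. II we derive the partition function on helical tori. In Sec. III we obtain the scaling function of the specific heat and show that the maximum lies inside the scaling window. In Sec. IV we prove the table, describe the crossover at $\rho_0$, and treat the one-site twist. Section V contains our conclusions.

## II. Partition function

Each site $(r_1,r_2)\in\mathbb Z^2$ is joined to $(r_1+1,r_2)$, $(r_1,r_2+1)$ and $(r_1+1,r_2+1)$ by edges of weight $z_h$, $z_v$ and $t$. We identify sites that differ by $(\mathcal N,0)$ or $(J,\mathcal M)$, where
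$$\mathcal M=2M,\qquad \mathcal N=2N+1 .$$
Adding $\mathcal N$ to $J$ does not change the torus, so we take $J$ even with $0\le J<2\mathcal N$. The ordinary torus has $J=0$, and a twist by one site corresponds to $J=\mathcal N+1$. By homogeneity we may set $z_v=1$ and $z_h=k>0$. The partition function and the specific heat are
$$Z(t)=\sum k^{n_h}t^{n_t},\qquad C(t)=\frac1{\mathcal{MN}}\frac{d^2}{dt^2}\ln Z(t),\tag{1}$$
where the sum runs over dimer coverings with $n_h$ horizontal and $n_t$ diagonal dimers. We put
$$\rho_L=\frac{k\mathcal M}{\mathcal N},\qquad p_L=\frac{\pi\rho_L}2,\qquad \gamma_L=\frac{\pi J}{\mathcal N},\qquad x=Mt.$$
All limits are taken at fixed $k$, along sequences with $L\to\infty$, $\rho_L\to\rho\in(0,\infty)$ and $\gamma_L\to\gamma$. We write $p=\pi\rho/2$.

**a) Reduction to two Pfaffians**

Let $T_1,T_2$ be the unit translations and $\epsilon=(-1)^{r_2}$. The antisymmetric matrix
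$$K=k\epsilon\,(T_1-T_1^{-1})+(T_2-T_2^{-1})+t\epsilon\,(T_1T_2+T_1^{-1}T_2^{-1})$$
orients an odd number of edges clockwise around each triangle. Let $K_{\alpha\beta}$, with $\alpha,\beta\in\{0,\frac12\}$, be its restriction to functions with multipliers $e^{2\pi i\alpha}$ and $e^{2\pi i\beta}$ along the two periods. Kasteleyn's theorem on the torus [11] states that $Z=\frac12\sum_{\alpha,\beta}\pm\operatorname{Pf}K_{\alpha\beta}$, with signs independent of the weights.

The plane waves with momenta $(\varphi,\theta)$ and $(\varphi,\theta+\pi)$ span a $2\times2$ block of $K$. Its determinant is $4(P+t^2Q)$, where
$$P=k^2\sin^2\varphi+\sin^2\theta,\qquad Q=\cos^2(\varphi+\theta).$$
Both functions have period $\pi$ in each variable. Since $\mathcal N$ is odd and $J$ is even, the allowed momenta modulo $\pi$ do not depend on $\alpha$. They are
$$\varphi_n=\frac{\pi n}{\mathcal N}\quad(|n|\le N),\qquad \theta=\frac{\pi(m+\beta)-n\gamma_L/2}{M}\quad(m \bmod M).\tag{2}$$
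Hence, up to sign, the four Pfaffians reduce to two polynomials $A$ and $B$, with
$$A(t)^2=\prod_{\beta=1/2}4(P+t^2Q),\qquad B(t)^2=\prod_{\beta=0}4(P+t^2Q).\tag{3}$$
The function $P$ vanishes only at the zero mode $\beta=n=m=0$, where $Q=1$. We fix the signs by $A(0)>0$ and $B'(0)>0$. Then $A$ is even and positive, and $B$ is odd and has the sign of $t$.

It follows that $Z=c_1A+c_2B$ with $c_1,c_2\in\{0,\pm1\}$. To find the coefficients, group the rows in adjacent pairs. Each pair consists of two odd cycles, and can be covered by horizontal dimers together with one vertical or one diagonal dimer. Thus $Z(0)>0$ and $Z'(0)>0$, which forces
$$Z=A+B=A\,(1+b_L),\qquad b_L=B/A.\tag{4}$$
For $J=0$ this is the formula of Refs. [5, 8].

**b) The ratio of the two Pfaffians**

For real $|t|<1$, define $R_n>0$, $|\chi_n|<\pi/2$ and $\Omega_n\ge0$ by
$$R_ne^{i\chi_n}=1-t^2e^{2i\varphi_n},\qquad R_n\cosh2\Omega_n=1+t^2+2k^2\sin^2\varphi_n.\tag{5}$$
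Then $4(P+t^2Q)=2R_n[\cosh2\Omega_n-\cos(2\theta+\chi_n)]$. As in Ref. [12], we perform the product over $m$, using
$$\prod_{m=0}^{M-1}2\left[\cosh2\Omega-\cos\left(\tfrac{2\pi m}M+a\right)\right]=2(\cosh2M\Omega-\cos Ma).$$
The modes $n$ and $-n$ contribute equally, and $\Omega_0=\operatorname{artanh}|t|$. Thus
$$b_L=\tanh(M\operatorname{artanh}t)\prod_{n=1}^N\frac{\cosh2M\Omega_n-\cos(n\gamma_L-M\chi_n)}{\cosh2M\Omega_n+\cos(n\gamma_L-M\chi_n)}.\tag{6}$$

## III. Dimers in the scaling window

We study the rescaled specific heat
$$\Phi_L(x)=\frac{\mathcal{MN}}{M^2}\left[C(x/M)-C(0)\right].$$
Its limit is built from massive free-fermion products of the type familiar from the Ising torus [1, 13].

**a) The scaling function**

Fix a real $x$ and let $\omega_n=\sqrt{x^2+p^2n^2}$. Equation (5) gives $M\Omega_n\to\omega_n$ and $M\chi_n\to0$ for each $n$. It also gives $\sinh\Omega_n\ge k|\sin\varphi_n|/\sqrt2$, so that $M\Omega_n\ge c|n|$ for a constant $c>0$. By dominated convergence in Eq. (6),
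$$b_L\to b(x)=v(x)\tanh x,\qquad v(x)=\prod_{n\ge1}\frac{\cosh2\omega_n-\cos n\gamma}{\cosh2\omega_n+\cos n\gamma}.\tag{7}$$

We also need convergence of derivatives. For each mode other than the zero mode, put $\mu=Q/(M^2P)$, and choose $m$ in Eq. (2) so that $|\theta|\le\pi/2$. For fixed $(n,m)$ we have
$$\mu\to\kappa^{-2},\qquad \kappa^2=p^2n^2+\left[\pi(m+\beta)-n\gamma/2\right]^2 .$$
The inequality $\sin u\ge2u/\pi$ on $[0,\pi/2]$ gives $\mu\le{\rm const}/(1+n^2+m^2)$, uniformly in $L$. Hence $\mu^2$ has a summable majorant, and the products
$$E_\beta(x)=\prod\left[(1+x^2\mu)e^{-x^2\mu}\right]^{1/2}$$
converge to zero-free limits, locally uniformly in a fixed complex strip around the real axis.

By Eq. (3), $b_L=c_Lx\,e^{d_Lx^2}E_0/E_{1/2}$ with constants $c_L>0$ and $d_L$. The convergence (7) at two positive values of $x$ implies that $c_L$ and $d_L$ converge. So $b_L$ also converges locally uniformly in the strip.

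Finally, $\ln A-\ln E_{1/2}$ is a quadratic polynomial in $x$ and drops out of $\Phi_L$. In the limit of $(\ln E_{1/2})''$, the modes with $n=0$ sum to $(\ln\cosh x)''-1$. We conclude that $\Phi_L$ converges, with all its derivatives, to
$$\Phi(x)=\psi''(x)-\psi''(0)-D(x),\tag{8}$$
where
$$\psi(x)=\ln\left[\cosh x+v(x)\sinh x\right],\qquad D(x)=\sum_{n\ne0}\sum_{m\in\mathbb Z}\frac{x^2(3\kappa^2+x^2)}{\kappa^2(\kappa^2+x^2)^2}\ge0,$$
and $\kappa$ is taken at $\beta=\frac12$. The convergence is uniform on compact real intervals on which $1+b>0$. This condition holds on a neighborhood of $[0,\infty)$, and on the whole real line when $\gamma=0$.

**b) Weights outside the window**

To control the global maximum, we must exclude peaks with $Mt\to\infty$. For $t>0$ let
$$W_\beta(t)=\sum\frac{Q}{P+t^2Q},$$
where the sum runs over all the modes (2). Then $(\ln A)'=tW_{1/2}$ and $(\ln A)''\le W_{1/2}$, and the same relations hold for $B$ and $W_0$. With $w=B/Z\in(0,1)$,
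$$(\ln Z)''=(1-w)(\ln A)''+w(\ln B)''+w(1-w)\left[(\ln b_L)'\right]^2 .$$
Therefore
$$(\ln Z)''\le W_{1/2}+|W_0-W_{1/2}|+\tfrac14t^2(W_0-W_{1/2})^2.\tag{9}$$

At fixed $\varphi$, the summand of $W_\beta$ is a ratio of trigonometric polynomials of degree one in $2\theta$. Unless it is constant, it takes each value at most twice per period. It also lies between $0$ and $1/(k^2\sin^2\varphi+t^2)$, so its total variation is at most twice this bound. The two grids in $\theta$ interlace, and hence
$$|W_0-W_{1/2}|\le\sum_{|n|\le N}\frac2{k^2\sin^2\varphi_n+t^2}\le\frac2{t^2}+\frac{\pi\mathcal N}{kt}=M^2\left(\frac2{x^2}+\frac{\pi^2}{p_Lx}\right).$$
For $x\ge1$, the last two terms of Eq. (9) are thus $O(M^2)$ uniformly in $x$.

At the critical point, Eqs. (4) and (7) give $(\ln Z)''(0)=W_{1/2}(0)+O(M^2)$. Subtracting, we obtain
$$\Phi_L(x)\le{\rm const}-\sum_{\beta=1/2}\frac{x^2\mu^2}{1+x^2\mu}\qquad(x\ge1).$$
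The sum increases with $x$. At $x=X$ it tends to $\sum X^2/[\kappa^2(\kappa^2+X^2)]$, which diverges as $X\to\infty$. So there is an $X$ such that, on all large lattices,
$$\Phi_L(x)\le-1\qquad\text{for every }x\ge X.\tag{10}$$

Since $\Phi_L(0)=0$, we have shown that **$Mt_{\rm pseudo}$ is bounded, and each of its limit points maximizes $\Phi$ on $[0,\infty)$.**

## IV. Specific heat near the critical point

Write $v(x)=v_0(1+\eta x^2+\cdots)$ and $q=e^{-\pi\rho+i\gamma}$. From Eq. (7),
$$v_0=\prod_{n\ge1}\left|\frac{1-q^n}{1+q^n}\right|^2=|\vartheta_4(q)|^2,\qquad \ln v=-4\sum_{n\ge1}\sum_{j\ge1\ {\rm odd}}\frac{\cos nj\gamma}{j}\,e^{-2j\omega_n}.$$
Differentiating in $x^2$ and using Euler's identity $\prod_{j\ {\rm odd}}(1-q^j)^{-1}=\prod_n(1+q^n)$, we find $\eta=(4/p)\sum_{n\ge1}\ln|1+q^n|$. Since $b=v_0[x+(\eta-\frac13)x^3+\cdots]$, it follows that
$$\Phi'(0)=2v_0G,\qquad G=3\eta+v_0^2-1=\frac{24}{\pi\rho}\sum_{n\ge1}\ln|1+q^n|+|\vartheta_4(q)|^4-1.\tag{11}$$
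If $G>0$, the origin does not maximize $\Phi$ on $[0,\infty)$. By Sec. III, **$\lambda=1$ for every aspect ratio and twist with $G>0$.**

For real $q$ the function $G$ has a simple series. Let $y=\pi\rho$, and let $\sigma(j)$ be the sum of the odd divisors of $j$. Euler's identity and Jacobi's four-square theorem give
$$G=24\sum_{j\ge1}\sigma(j)\,q^j\left(\frac1{jy}+\varepsilon_j\right),\qquad \varepsilon_j=\begin{cases}-\frac13,&j\text{ odd},\\ 1,&j\text{ even}.\end{cases}\tag{12}$$
In parts a) to d) we take $J=0$, so that $q=e^{-y}$ and $v=\prod_{n\ne0}\tanh\omega_n$.

**a) The threshold**

Here $\eta=\sum_{n\ne0}(pn\sinh2pn)^{-1}\ge4/(y\sinh y)$. For $y\le2.3$ this exceeds $\frac13$, so $G>0$.

For $y\ge2.3$ we have $q<0.11$, and we differentiate $G/(24q)$ in $y$ term by term. The term $j=1$ and all the even terms decrease, and the derivative of the term $j=2$ is at most $-q$. Since $\sigma(j)\le j^2$, the derivatives of the odd terms with $j\ge3$ add up to at most
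$$\tfrac13\sum_{j\ge3\ {\rm odd}}j^2(j-1)q^{j-1}=6q^2+\tfrac{100}3q^4+98q^6+\cdots<q.$$
So $G/(24q)$ has a strictly negative derivative for $y\ge2.3$.

The sum of its first two terms exceeds $0.01$ at $y=3.3$ and is below $-0.01$ at $y=3.5$. At both points the remainder is less than $0.003$ in modulus. Thus $G$ has exactly one zero $\rho_0$, and
$$G>0\ \ (\rho<\rho_0),\qquad G<0\ \ (\rho>\rho_0),\qquad G'(\rho_0)<0,\qquad 3.3<\pi\rho_0<3.5 .\tag{13}$$
The series gives $\rho_0\approx1.077$. In particular, **$\lambda=1$ for $\rho<\rho_0$.** The $16\times17$ lattice plotted in Ref. [9] has its aspect ratio in this range.

**b) Aspect ratios above the threshold**

We now prove that
$$\Phi(x)<0\qquad\text{for all }x>0\text{ and }\rho\ge\rho_0.\tag{14}$$

First we show that $v$ is concave in $s=x^2$. We have $v_s=vh$, where $h=\sum_{n\ne0}e_n$ and $e_n=1/(\omega_n\sinh2\omega_n)$. Moreover,
$$-\partial_se_n=e_n\left(\frac1{2\omega_n^2}+\frac{\coth2\omega_n}{\omega_n}\right)\ge e_n^2\cosh2\omega_n .$$
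The Cauchy–Schwarz inequality gives
$$h^2\le(-h_s)\sum_{n\ne0}\frac1{\cosh2\omega_n}\le\frac{4q}{1-q}\,(-h_s)\le-h_s ,$$
because $q<\frac15$. Hence $v_{ss}=v(h^2+h_s)\le0$, and $0\le v_s\le v_0\eta$.

Put $a=1-v_0^2=\psi''(0)>0$. The condition $G\le0$ reads $\eta\le a/3$. For $x\ge0$ we therefore have
$$v\ge v_0,\qquad 0\le v'=2xv_s\le\tfrac23av_0x,\qquad v''=2v_s+4x^2v_{ss}\le\tfrac23av_0 .$$
With $Y=\cosh x+v\sinh x$, direct differentiation gives
$$\psi''=\frac{1-v^2+2v'}{Y^2}+\frac{v''\sinh x}{Y}-\left(\frac{v'\sinh x}Y\right)^2 .$$
Let $z=v_0\sinh x$, so that $Y\ge1+z$ and $v_0x\le z$. For $x>0$,
$$\psi''\le a\left[\frac{1+\frac43z}{(1+z)^2}+\frac{\frac23z}{1+z}\right]=a\,\frac{1+2z+\frac23z^2}{(1+z)^2}<a .$$
Since $D\ge0$, this proves Eq. (14).

Now let $\rho>\rho_0$. Then $\Phi'<0$ on some interval $[0,\delta]$, and on large lattices $\Phi_L'<0$ there too. By Eqs. (10) and (14), $\Phi_L<0$ on $[\delta,\infty)$. Thus **for $\rho>\rho_0$, the point $t=0$ is the unique maximum over $t\ge0$ on all large lattices, and $\lambda=\infty$.**

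In this regime the peak has moved to negative weights. To see this, take $x<0$ and write $1+b=1-e^{-u}$, where $u=\sum_{n\in\mathbb Z}u_n$ and $u_n=-\ln\tanh\omega_n$. The bounds $|\omega_n'|\le1$ and $\omega_n''\ge0$ give $u_n''\le2\sinh2u_n$, and hence $u''\le2\sinh2u$. Therefore
$$[\ln(1+b)]''\le\frac{2\sinh2u}{e^u-1}.$$
The right side stays bounded as $x\to-\infty$, while $D\to\infty$. So $\Phi\to-\infty$, and for $\rho>\rho_0$ it attains its maximum over the real line only at negative $x$. In any sufficiently wide window $|x|\le X$, the peak of $C$ then lies at a negative $t$ of order $L^{-1}$.

**c) The crossover at the threshold**

Let $\rho_L\to\rho_0$. Then $\Phi'(0)=0$ and $\eta-\frac13=-v_0^2/3$, so the coefficient of $x^4$ in $\ln(1+b)$ is $v_0^4/12$. It follows that $\Phi''(0)=-\Gamma$, where
$$\Gamma=2(1-v_0^4)+6\sum_{n\ne0}\sum_{m\in\mathbb Z}\left[p^2n^2+\pi^2(m+\tfrac12)^2\right]^{-2}>0 .$$
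For small $\delta$ and large $L$, the function $\Phi_L$ is therefore strictly concave on $[-\delta,\delta]$. It has a single stationary point $x_L$ there, and $x_L\to0$. By Eqs. (10) and (14), $\Phi_L<0$ on $[\delta,\infty)$. The mean value theorem now gives
$$Mt_{\rm pseudo}=\max(x_L,0),\qquad x_L=\frac{\Phi_L'(0)}{\Gamma+o(1)}.\tag{15}$$

We compute $\Phi_L'(0)$ exactly from Eq. (6). Since $\chi_n=O(t^2)$, the cosines there equal $1+O(t^4)$. At $t=0$, Eq. (5) gives
$$\sinh\Omega_n=k|\sin\varphi_n|,\qquad\frac{\partial\Omega_n}{\partial(t^2)}=\frac{\cos^2\varphi_n+\sinh^2\Omega_n\cos2\varphi_n}{\sinh2\Omega_n}.$$
Also $M\operatorname{artanh}t=x+x^3/(3M^2)+\cdots$. Hence, on every lattice,
$$\Phi_L'(0)=2v_LG_L,\qquad G_L=3\eta_L+v_L^2-1+M^{-2},\tag{16}$$
where, with $\Omega_n$ taken at $t=0$,
$$v_L=\prod_{0<|n|\le N}\tanh M\Omega_n,\qquad\eta_L=\sum_{0<|n|\le N}\frac{2(\cos^2\varphi_n+\sinh^2\Omega_n\cos2\varphi_n)}{M\sinh2\Omega_n\,\sinh2M\Omega_n}.$$

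To expand these, put $\omega=p_L|n|$ and $\varphi=\omega/(kM)$. Up to relative errors $O(\varphi^4)$,
$$M\Omega_n=\omega\left(1-\tfrac{1+k^2}6\varphi^2\right),\qquad \tfrac M2\sinh2\Omega_n=\omega\left(1+\tfrac{3k^2-1}6\varphi^2\right),$$
and the bracket in the numerator of $\eta_L$ is $1+(k^2-1)\varphi^2+O(\varphi^4)$. The modes with $|n|>M^{1/2}$ contribute $O(e^{-c\sqrt M})$. For the other modes, the Taylor remainders are at most $M^{-4}e^{-c|n|}$ times a polynomial in $|n|$. Summing, and evaluating $v_0$ and $\eta$ at $\rho_L$, we obtain
$$3\eta_L=3\eta+\frac1{k^2M^2}\sum_{n\ne0}\frac{\omega}{\sinh2\omega}\left[\frac{3k^2-5}2+(1+k^2)\,\omega\coth2\omega\right]+O(M^{-4}),$$
$$v_L^2=v_0^2-\frac{2(1+k^2)v_0^2}{3k^2M^2}\sum_{n\ne0}\frac{\omega^3}{\sinh2\omega}+O(M^{-4}).$$
Thus
$$G_L=G(\rho_L)+\frac{H}{M^2}+O(M^{-4}),\qquad H=\left(1+\tfrac32S_1+S_2\right)-\frac{\frac52S_1-S_2}{k^2},\tag{17}$$
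with
$$S_1=\sum_{n\ne0}\frac\omega{\sinh2\omega},\qquad S_2=\sum_{n\ne0}\frac\omega{\sinh2\omega}\left(\omega\coth2\omega-\tfrac23v_0^2\omega^2\right).$$

It remains to find the sign of $H$ at $\rho_0$. By Eq. (13), $1.65<p<1.75$. In this range,
$$0.49<\tfrac23v_0^2<0.53,\qquad 0<S_1<0.27,\qquad \sum_{|n|\ge2}\frac{\omega^3}{\sinh2\omega}<0.225 .$$
The bracket in $S_2$ lies in $(0,\frac13)$ for $|n|=1$, and in $(-0.53\,\omega^2,0)$ for $|n|\ge2$. So $-0.12<S_2<S_1/3$, which implies
$$0<\tfrac52S_1-S_2<1+\tfrac32S_1+S_2 .$$
Consequently $H$ has the sign of $k-k_0$, where
$$k_0=\left(\frac{\frac52S_1-S_2}{1+\frac32S_1+S_2}\right)^{1/2}\in(0,1).$$
The series give $H\approx1.38-0.60/k^2$ and $k_0\approx0.66$.

Combining Eqs. (15)–(17), we have found that along any sequence with $\rho_L\to\rho_0$ the maximum is eventually unique, and
$$t_{\rm pseudo}=\frac{2v_0+o(1)}{\Gamma M}\,\max\left\{G(\rho_L)+\frac H{M^2}+O(M^{-4}),\ 0\right\}.\tag{18}$$
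In particular, **if $\rho_L=\rho_0$ and $k>k_0$, then $M^3t_{\rm pseudo}\to2v_0H/\Gamma>0$, so that $\lambda=3$.** An example is $\mathcal M=2j$ and $\mathcal N=3j$, with $j$ odd and $k=3\rho_0/2$. If $\rho_L=\rho_0$ and $k<k_0$, the local maximum near the origin lies at a negative $t$ of order $L^{-3}$, and $\lambda=\infty$.

**d) Other values of the exponent**

Equation (18) also affects the isotropic model $k=1$ of Ref. [9]. Fix $1<\lambda\le2$, and let $\mathcal M$ be the largest even integer below $\rho_0\mathcal N-\mathcal N^{2-\lambda}$. Then $\rho_0-\rho_L\asymp L^{1-\lambda}$. Since $G'(\rho_0)<0$, we get $t_{\rm pseudo}\asymp L^{-\lambda}$. So **every $\lambda\in[1,2]$ occurs for isotropic weights**, along a sequence with convergent aspect ratio.

Larger exponents occur for suitable fixed weights. Given $\lambda>1$, let $U_j$ be the set of $k$ for which some lattice satisfies
$$L>j,\qquad|\rho_L-\rho_0|<1/j,\qquad L^{1-\lambda}<G_L<2L^{1-\lambda}.$$
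This set is open, because $G_L$ is continuous in $k$.

It is also dense. Take a sufficiently short interval $(k_-,k_+)$, and large lattices with $\mathcal M/\mathcal N\to2\rho_0/(k_-+k_+)$. Then $G_L$ has a positive limit at $k_-$ and a negative limit at $k_+$, so it takes the required values in between.

By Baire's theorem $\bigcap_jU_j$ is dense. By Eqs. (15) and (16), every $k$ in this intersection admits a sequence with exponent $\lambda$. Thus **every $\lambda\ge1$ occurs for a dense set of weights.**

**e) The torus twisted by one site**

For $J=\mathcal N+1$ we have $\gamma=\pi$ and $q=-e^{-y}$. If $\rho\ge1$ then $y>3$, and every term of Eq. (12) is positive.

For $\rho<1$ we use modular symmetry. Put $\bar q=e^{-\pi\rho}$, and let $\mathfrak f(i\rho)=\bar q^{-1/24}\prod_{n\ge1}(1+\bar q^{2n-1})$ be Weber's function. By Euler's identity, Eq. (11) becomes
$$\pi\rho\,G=-24\ln\mathfrak f(i\rho)+\pi\rho\,\vartheta_3(\bar q)^4 .$$
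The classical relations $\mathfrak f(i/\rho)=\mathfrak f(i\rho)$ and $\vartheta_3(e^{-\pi/\rho})=\sqrt\rho\,\vartheta_3(e^{-\pi\rho})$ show that the right side is invariant under $\rho\to1/\rho$. Hence $G>0$ for all $\rho$. Thus **on the torus twisted by one site, $\lambda=1$ for every aspect ratio.**

## V. Conclusion

We have derived the scaling function (8) for triangular-lattice dimers on helical tori of odd circumference, and proved that it governs the maximum of the specific heat over all physical weights.

On the ordinary torus, the parity of $\mathcal N$ does not determine the shift exponent. The estimate $C'(0)\sim L$ of Ref. [9] holds precisely when $\rho\ne\rho_0$. Its coefficient changes sign at $\rho_0$, as the Ising amplitude does at the Ferdinand–Fisher ratio [1]. If negative $t$ in the scaling window is admitted, this confirms $\lambda=1$ away from $\rho_0$. For physical weights, $\lambda=1$ below the threshold and $\lambda=\infty$ above it. At the threshold the shift is controlled by the lattice correction (17), which gives $\lambda=3$ for $k>k_0$. Above the threshold, a twist by a single site changes $\lambda$ from $\infty$ back to $1$.

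Some questions remain. For a general $\rho<\rho_0$ we have not proved that $\Phi$ has only one maximizer, although the exponent does not depend on this. We have not decided between $\lambda=1$ and $\lambda=\infty$ for twisted tori with $G<0$, nor treated $k=k_0$ at the threshold. We make no new claim about even $\mathcal N$ or the central charge.
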